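\documentclass{article}
\title{Explicit reduction modulo $p$ of 2-dimensional crystalline
representations over ramified fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\cris}{cris}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ur}{ur}
\def\smallmat#1#2#3#4{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

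\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We compute the reduction modulo $p$ of 2-dimensional crystalline
representations of large weight over totally ramified extensions of $\Qp$,
and of analytic ones over an arbitrary $p$-adic field, for slopes in an
explicit range. The answer is read off from the elementary divisors of two
Hankel matrices. In this range we deduce an analogue of the
Breuil--Buzzard--Emerton conjecture.
\end{abstract}

\section{Introduction.}

Take a Hilbert eigenform of regular weight and a prime above $p$ not dividing
its level, and let $K$ be the completion of the base field at that prime. The
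$p$-adic Galois representation of the form is crystalline on the absolute
Galois group $G_K$ of $K$ (see \cite{Ski}), so it is described there by a
filtered $\varphi$-module. If $K=\Qp$ and the form is not ordinary, this module
is determined by the weight and the Hecke polynomial. For larger $K$ it has a
Hodge line for each embedding of $K$, and the positions of these lines are
further parameters. Semisimple mod $p$ representations of $G_K$, on the other
hand, are just as easy to list for general $K$ as for $\Qp$.

\begin{question}\label{q}
Let $V$ be a 2-dimensional crystalline $\Qpbar$-representation of $G_K$. What
is its semisimplified reduction $\Vbar$, in terms of the weights, the
Frobenius eigenvalues and the Hodge lines?
\end{question}

For $K=\Qp$ this is the question of Buzzard and Gee, who answered it for all
weights when the slope lies strictly between $0$ and $1$ (\cite{BG1},
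\cite{BG2}). Their method, which rests on the local Langlands correspondence
for $\GL_2(\Qp)$, has been carried to slopes up to $2$ (see for example
\cite{BhG}, \cite{BGR}, \cite{GM}) and, under further hypotheses, to
non-integral slopes less than $p-1$ (\cite{Ars}, \cite{BGV}). Very large
slopes are treated in \cite{BLZ} and \cite{BL}. In between, the guiding
statement is a conjecture of Breuil, Buzzard and Emerton (see \cite{BG3}): if
$p$ is odd, the weight is even and $\Vbar$ is reducible, then the slope is an
integer. For sufficiently generic $\Vbar$ this follows from the work of Liu,
Truong, Xiao and Zhao on the ghost conjecture \cite{LTXZ}.

Much less is in print for $K\ne\Qp$. When $K$ is unramified, Dousmanis
\cite{Dou} and Guzman \cite{Guz} treat representations close to split or
induced ones, and Bhatt, Gee and Kisin \cite{BGK} restrict the possibilities
for $\Vbar$ in every weight. When $K$ is ramified, Gee, Liu and Savitt
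\cite{GLS} list the possible reductions for Hodge--Tate weights at most $p$,
and Caruso and Savitt \cite{CS} compute a family of examples of small weight.
We know of no published result which determines $\Vbar$ over a ramified field
when both the weight and the slope are allowed to be large, apart from such
neighbourhoods of special points. We give one here.

We need some notation. Let $K/\Qp$ be finite, with uniformiser $\pi$,
ramification index $e$, residue field of size $q=p^f$, and maximal unramified
subfield $K_0$. Normalise the valuation on $\Qpbar$ by $v(p)=e$, and fix
$\iota:K_0\to\Qpbar$. Let $D$ be the $\iota$-component of $D_{\cris}(V^*)$. It
is a 2-dimensional vector space, on which the $f$th power $\phi$ of Frobenius
acts linearly. Throughout the paper we assume the following.

\begin{itemize}
\item[(A)] There are distinct embeddings $\tau_1,\dots,\tau_d$ of $K$, all
extending $\iota$, such that the Hodge filtration has jumps $0$ and $h_i\ge1$
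at $\tau_i$, and has its only jump at $0$ at every other embedding of $K$.
\item[(B)] The eigenvalues $\alpha,\beta$ of $\phi$ satisfy
$0<v(\alpha)<v(\beta)$, and none of the $d$ Hodge lines in $D$ is an eigenline.
\end{itemize}

There are two main examples. If $K/\Qp$ is totally ramified, then every $V$ of
regular weight satisfies (A) after a twist. If $K$ is arbitrary and $d=1$, we
get the $K$-analytic representations. These are the direct analogues of the
representations $V_{k,a_p}$ of \cite{BG1}, with $h_1=k-1$, and for them the
condition on the Hodge line in (B) follows from weak admissibility.

Choose eigenvectors $e_\alpha,e_\beta$, and let the Hodge line at $\tau_i$ be
spanned by $e_\beta+z_ie_\alpha$, so that $z_i\ne0$. Put
$$\pi_i=\tau_i(\pi),\qquad h=\sum_i h_i,\qquad
H(u)=\prod_i(u-\pi_i)^{h_i},\qquad \varepsilon=\alpha\beta/H(0).$$
By weak admissibility $\varepsilon$ is a unit. Given an integer $\theta$ with
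$1\le\theta\le h$, set
$$c_n=\sum_{i=1}^d z_i\Res_{u=\pi_i}\frac{u^{n-\theta}\,du}{H(u)}\qquad(n\ge0).$$
Let $\mu_1\le\dots\le\mu_h$ and $\nu_1\le\dots\le\nu_h$ be the valuations of
the elementary divisors of the Hankel matrices $(c_{a+b})_{0\le a,b<h}$ and
$(c_{a+b+1})_{0\le a,b<h}$, and let $\Delta_j$ and $\Delta'_j$ be their leading
principal $j\times j$ minors. Define
$$s_j=\sum_{i=1}^j(\nu_i-\mu_i).$$
We shall see that $0=s_0\le s_1\le s_2\le\cdots$. These numbers do not depend
on $\alpha$, on $\beta$, or on the choice of eigenvectors.

Let $\omega$ be the character $\gamma\mapsto\gamma(\pi^{1/(q-1)})/\pi^{1/(q-1)}$
of $G_K$, with values in $\overline{\F}_p^\times$ via $\iota$. Let $\omega_2$ be
the character defined in the same way by $\pi^{1/(q^2-1)}$ over the unramified
quadratic extension of $K$, and write $\ind$ for induction from that field.
For a unit $\lambda$, let $\ur(\lambda)$ be the unramified character (of either
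group) taking an arithmetic Frobenius to the reduction of $\lambda$. Finally put
$$N=d+e\log_p(2qh).$$

\begin{theorem}\label{thm:main}
Suppose that the slope $s=v(\alpha)$ satisfies
$$s\le\frac{h}{q+1}-2N\qquad\text{and}\qquad
|h-2s-(q-1)m|>8N+14\quad\text{for all }m\in\Z.$$
Take $\theta=\lceil(h-2s)/(q-1)\rceil$. Then there is an integer $j$ with
$1\le j<\theta$ for which the hypothesis of (1) or of (2) below holds, and any
such $j$ has $|j-s|\le N$.

(1) If $s_{j-1}<s<s_j$, then $\Vbar$ is irreducible and
$$\Vbar\cong\ind\bigl(\omega_2^{\,h-(q-1)(\theta-j)}\ur(-\varepsilon)\bigr).$$

(2) If $s=s_j$ and $\nu_j<\mu_{j+1}$, then
$\lambda=(-1)^j\alpha\Delta_j/\Delta'_j$ is a unit and
$$\Vbar\cong\omega^j\ur(\lambda)\oplus\omega^{h-j}\ur(\varepsilon/\lambda).$$
\end{theorem}

In this range, then, $\Vbar$ is reducible exactly when the slope is one of the
$s_j$. Beyond (B), no genericity is asked of the Hodge lines, and the weights
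may lie in any congruence classes modulo powers of $p$. The $s_j$ lie in the
value group of the field generated by the $\pi_i$ and the $z_i/z_1$, which
gives a form of the Breuil--Buzzard--Emerton conjecture over $K$
(Corollary~\ref{cor:bbe}). When $d=1$ the minors count plane partitions and
the answer becomes a closed formula (Corollary~\ref{cor:analytic}).

The theorem is not a complete answer to Question~\ref{q}. Its first hypothesis
confines the slope, up to $2N$, to the interval $(0,h/(q+1)]$; for $K=\Qp$ this
is where Gouv\^ea \cite{Gou} found almost all slopes of modular forms to lie.
Its second hypothesis removes a proportion of about $(16N+28)/(q-1)$ of the
slopes, so $q$ must be large compared with $N$. For $K=\Qp$ the slopes removed
are close to those of semistable representations of congruent weight, as in the
exceptional case of \cite{BG2} and the near-Steinberg ranges of \cite{LTXZ}. We
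say nothing about them. The second hypothesis also forces $\log_p h$ to be
$O(q/e)$, but this is only for ease of statement: Theorem~\ref{thm:local} gives
the same formulae under a hypothesis which puts no bound on the weights.

We work entirely with Kisin's $\varphi$-modules on the open unit disc. As in
\cite{BL}, the problem is to find a basis in which Frobenius is integral. We
allow the basis to degenerate to order $\theta$ at the origin, and build it from
two consecutive Pad\'e approximants to $\sum c_nu^{-n-1}$. One then has to know
that these approximants stay nearly independent on smaller circles, although
for $d>1$ we have no formula for them. This is Proposition~\ref{prop:defect},
which we prove with a Wronskian.

\section{Kisin modules.}\label{sec:kisin}

The results recalled in this section are due to Fontaine, Kedlaya and Kisin.
Let $E\subset\Qpbar$ be a finite extension of $\Qp$ containing the conjugates of
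$K$, over which everything is defined; we enlarge it freely. Let $\cO$, $\m$,
$\F$ be its ring of integers, maximal ideal and residue field. For $\rho\ge0$
let $v_\rho(\sum a_nu^n)=\min_n(v(a_n)+n\rho)$ be the Gauss valuation on the
circle $v(u)=\rho$. We extend it to rational functions, and to vectors and
matrices by taking the minimum over the entries. Let $\varphi$ be the
$E$-linear substitution $u\mapsto u^q$.

(i) Kisin \cite[\S1.2]{Kis} attaches to $D_{\cris}(V^*)$ a vector bundle with
Frobenius on the open unit disc. Under (A), its $\iota$-component $\cM$ is the
sheaf of meromorphic $D$-valued functions which, near each root of
$u^{q^n}=\pi_i$ with $n\ge0$, are the sum of a holomorphic function and a
holomorphic multiple of
$$(u^{q^n}-\pi_i)^{-h_i}\phi^n(e_\beta+z_ie_\alpha),$$
and which are holomorphic elsewhere. The $f$th power of Frobenius acts by
$\varphi\otimes\phi$, which we again call $\phi$. The map
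$\varphi^*\cM\to\cM$ is an isomorphism away from the $\pi_i$. On the region
$v(u)>1/q$ only the conditions with $n=0$ are visible.

(ii) Let $\cR$ be the Robba ring over $E$, and $\cR^{\mathrm{int}}$ the subring
of series with coefficients in $\cO$. The module $\cM\otimes\cR$ has a basis in
which the matrix of $\phi$ lies in $\GL_2(\cR^{\mathrm{int}})$, and for which
the resulting \'etale $\varphi$-module corresponds, under the contravariant
functor of \cite{Fon}, to a lattice in $V|_{G_{K_\infty}}$. Here
$K_\infty=K(\pi^{1/p^\infty})$; see \cite[\S1.3 and Proposition~2.1.5]{Kis}. Any
two bases with matrix in $\GL_2(\cR^{\mathrm{int}})$ span the same module over
$\cR^{\mathrm{int}}[1/p]$, by \cite[Theorem~1.6.5]{Ked}. So the reduction mod
$\m$ of \emph{any} such matrix determines $\Vbar|_{G_{K_\infty}}$. This
determines $\Vbar$, because $\Vbar$ is tame and $G_{K_\infty}$ surjects onto the
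tame quotient of $G_K$.

(iii) The rank one module over $\F((u))$ with $\phi(b)=\lambda u^nb$
corresponds to $\omega^n\ur(\lambda)$. A module with basis $b,\phi(b)$ and with
$\phi^2(b)=\lambda u^nb$ corresponds to $\ind(\omega_2^n\ur(\lambda))$.

\section{Lemmas about Hankel matrices.}

Fix $\theta$ with $1\le\theta\le h$. Let $\ell$ be the linear form on $E[u]$
with $\ell(u^n)=c_n$. It kills the multiples of $H$, so
$(P,P')\mapsto\ell(PP')$ is a symmetric $E$-valued form on $\cA=\cO[u]/(H)$.
This form is non-degenerate, since $z_iu^{-\theta}$ is invertible near $\pi_i$.
The same goes for $\ell(uPP')$, so the $\mu_j$ and $\nu_j$ are finite. Note that
$\cA/\m\cA=\F[u]/(u^h)$.

Put $\mu_0=-\infty$ and $\mu_{h+1}=+\infty$, and call $j$ a \emph{break} if
$0\le j\le h$ and $\mu_j<\mu_{j+1}$. By a minor we mean a minor of the infinite
matrix $(c_{a+b})_{a,b\ge0}$.

\begin{lemma}\label{lem:minors}
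Let $1\le j\le h$.

(1) We have $\mu_j\le\nu_j\le\mu_{j+1}$, and every $j\times j$ minor has
valuation at least $\mu_1+\dots+\mu_j$.

(2) If $j$ is a break, then the ideal
$I_j=\{P\in\cA: v(\ell(PP'))>\mu_j\text{ for all }P'\in\cA\}$ has image $(u^j)$
in $\F[u]/(u^h)$. Moreover $v(\Delta_j)=\mu_1+\dots+\mu_j$, and every other
$j\times j$ minor has larger valuation.

The statements about minors also hold for $(c_{a+b+1})$, with $\nu_i$ and
$\Delta_j'$ in place of $\mu_i$ and $\Delta_j$.
\end{lemma}
\begin{proof}
The matrix $(c_{a+b})_{0\le a\le h,\,0\le b<h}$ has elementary divisors of
valuations $\mu_i$, since its last row is an $\cO$-linear combination of the
others. Deleting its first row gives the matrix defining the $\nu_i$. So the
first claim is the interlacing of elementary divisors \cite{Tho}.

Choose bases $(a_i)$ and $(a'_i)$ of $\cA$ with $\ell(a_ia'_k)=0$ for $i\ne k$
and $v(\ell(a_ia_i'))=\mu_i$. By the Cauchy--Binet formula, a $j\times j$ minor
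is a sum
$$\sum_{S}X_SX'_S\prod_{i\in S}\ell(a_ia'_i)$$
over the subsets $S\subseteq\{1,\dots,h\}$ of size $j$. Here $X_S\in\cO$ is the
determinant of the coordinates, on the $a_i$ with $i\in S$, of the monomials
indexing the rows, and $X'_S$ is defined likewise from the columns. This
proves (1).

If $j$ is a break, the image of $I_j$ is spanned by the $a_i$ with $i>j$, and by
symmetry also by the $a'_i$ with $i>j$. It is an ideal of codimension $j$, so it
is $(u^j)$. Only $S=\{1,\dots,j\}$ can contribute a term of valuation
$\mu_1+\dots+\mu_j$. For this $S$, the factor $X_S$ is a unit if and only if the
row monomials form a basis of $\F[u]/(u^j)$, that is, if and only if they are
$1,u,\dots,u^{j-1}$. The same holds for $X_S'$, and (2) follows. The last
assertion is proved in the same way, using the form $\ell(uPP')$.
\end{proof}

The series $Z=\sum_{n\ge0}c_nu^{-n-1}$ is the expansion at infinity of a
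rational function, namely the sum over $i$ of the polar part of
$z_iu^{-\theta}/H$ at $\pi_i$. Thus $HZ$ is a polynomial and
\begin{equation}\label{eq:Z}
u^\theta HZ\equiv z_i\pmod{(u-\pi_i)^{h_i}}.
\end{equation}
For a polynomial $P$, the part of $PZ$ involving negative powers of $u$ is
$(PZ)_-=\sum_{a\ge0}\ell(u^aP)u^{-a-1}$. We recall Jacobi's formula for the
denominators of the Pad\'e approximants to $Z$. Put $\Pi_0=1$ and
$$\Pi_n=\det\begin{pmatrix}c_0&c_1&\cdots&c_n\\ \vdots&&&\vdots\\
c_{n-1}&c_n&\cdots&c_{2n-1}\\1&u&\cdots&u^n\end{pmatrix}.$$
The coefficients of $\Pi_n$ are $n\times n$ minors, up to sign. That of $u^n$ is
$\Delta_n$, and the constant term is $(-1)^n\Delta_n'$. The number
$\ell(u^a\Pi_n)$ is $0$ for $a<n$, is $\Delta_{n+1}$ for $a=n$, and is a
different $(n+1)\times(n+1)$ minor for $a>n$.

Now let $j<h$ be a break, let $x$ be a rational number with
$\mu_j<x\le\mu_{j+1}$, and choose $\xi\in E$ with $v(\xi)=x$. If $j\ge1$ put
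$$P_1=\Pi_j/\Delta_j,\qquad P_2=\xi\,\Pi_{j-1}/\Delta_j,\qquad
R_i=(P_iZ)_-/\xi.$$
If $j=0$ put $P_1=1$, $P_2=0$, $R_1=Z/\xi$ and $R_2=1$. In both cases define
$$Y=\begin{pmatrix}P_1&P_2\\R_1&R_2\end{pmatrix},\qquad
C=\begin{pmatrix}u^{-j}&0\\0&u^j\end{pmatrix}Y,\qquad
\psi=\min\bigl(v(P_1(0)),v(P_2(0))\bigr).$$
We call $Y$ the \emph{Pad\'e matrix} of $(j,x)$. Let $\cP_\xi$ be the
$E[u]$-module of columns $(P,R)$ such that $P$ and $\xi R-PZ$ are polynomials.

\begin{lemma}\label{lem:pade}
(1) We have $C\in1+u^{-1}M_2(\cO[[u^{-1}]])$. Modulo $\m$ it is lower triangular
unipotent, and it is the identity if $x<\mu_{j+1}$.

(2) We have $\det Y=1$, and the columns of $Y$ are a basis of $\cP_\xi$.

(3) If $j\ge1$ and $x\le\nu_j$, then
$\psi=v(P_2(0))=s_{j-1}+x-\mu_j\le s_j\le v(P_1(0))$.

(4) If $j\ge1$ and $x>\nu_j$, then $\psi=v(P_1(0))=s_j<v(P_2(0))$.
\end{lemma}
\begin{proof}
Part (1) is clear for $j=0$. For $j\ge1$ the constant term of $C$ is the
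identity, by the properties of $\Pi_n$ just listed. Each further coefficient of
a diagonal entry is, up to sign, a $j\times j$ minor other than $\Delta_j$
divided by $\Delta_j$, so it lies in $\m$ by Lemma~\ref{lem:minors}. By the same
lemma the coefficients of $C_{12}$ have valuation at least $x-\mu_j$, and those
of $C_{21}$ at least $\mu_{j+1}-x$.

The columns of $Y$ lie in $\cP_\xi$, so $Y$ is $\smallmat{1}{0}{Z/\xi}{1}$ times
a polynomial matrix. Hence $\det Y$ is a polynomial. It equals
$\det C=1+O(u^{-1})$, which gives (2).

Finally $P_1(0)=(-1)^j\Delta'_j/\Delta_j$ and
$P_2(0)=\pm\xi\Delta'_{j-1}/\Delta_j$. So $v(P_1(0))\ge s_j$, with equality if
$\nu_j<\nu_{j+1}$, and $v(P_2(0))\ge s_{j-1}+x-\mu_j$, with equality if $j=1$ or
$\nu_{j-1}<\nu_j$. By interlacing, the second equality holds when $x\le\nu_j$ and
the first when $x>\nu_j$.
\end{proof}

\section{The growth of the Pad\'e matrices.}

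Let $Y$ be the Pad\'e matrix of $(j,x)$. Write $r_1(\rho)$ and $r_2(\rho)$ for
the values of $v_\rho$ on its two rows, and put
$$\delta(\rho)=-r_1(\rho)-r_2(\rho).$$
This is a continuous piecewise linear function. Since $\det Y=1$, it measures
how nearly proportional the rows are on the circle $v(u)=\rho$. Define
$$L=d+\max_{1\le m\le2h}\Bigl(v(qm)-\sqrt{|m-\theta|}\Bigr),$$
so that $d+v(q)\le L\le N$.

\begin{proposition}\label{prop:defect}
If $j<\theta$, then $\delta(1)\le N$, $\delta(1/2)\le L+2$ and
$\delta(2)\le L+1$.
\end{proposition}
\begin{proof}
Adjoin a variable $t$ to $E$, with the Gauss valuation, and put
$$P=P_1+tP_2,\qquad R=R_1+tR_2,\qquad Q=HR.$$
Then $\delta(\rho)=-v_\rho(PR)$. By Lemma~\ref{lem:pade}(1), $P$ and $Q$ are
polynomials with integral coefficients, of degrees $j$ and $h-j$. Let
$\partial=u\,d/du$. By \eqref{eq:Z}, $u^\theta Q-(z_i/\xi)P$ vanishes to order at
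least $h_i$ at $\pi_i$. So the Wronskian
$$P\,\partial(u^\theta Q)-u^\theta Q\,\partial P
=u^\theta(\theta PQ+P\,\partial Q-Q\,\partial P)$$
vanishes there to order at least $h_i-1$. It therefore equals
$u^\theta wH/H_0$, where $H_0=\prod_i(u-\pi_i)$ and $w$ is a polynomial with
integral coefficients. For the rational function $F=u^\theta Q/P$ this says that
$\partial F/F=w/(H_0PR)$. As $v_\rho(w)\ge0$ and $v_\rho(H_0)\le d$, we get
$$v_\rho(\partial F/F)\ge\delta(\rho)-d.$$

Suppose that $\rho>0$ is not $1$ and is not the valuation of a zero of $PQ$. Let
$n_P$ and $n_Q$ be the numbers of zeros of $P$ and $Q$ of valuation greater than
$\rho$. The constant term of the Laurent expansion of $\partial F/F$ on the
circle $v(u)=\rho$ is the integer $n=\theta+n_Q-n_P$. Since $j<\theta\le h$ we
have $1\le n\le2h$, and the last inequality gives
\begin{equation}\label{eq:different}
\delta(\rho)\le d+v(n).
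\end{equation}
Thus $\delta(\rho)\le N$, and $\delta(1)\le N$ by continuity.

Next we claim that
\begin{equation}\label{eq:ode}
\delta(\rho)\le L+\sqrt{|\delta'(\rho)|}
\end{equation}
for all such $\rho>1$. Indeed there $\delta'=-n_P-n_Q$, so
$|n-\theta|\le|\delta'|$, and we take $m=n$ in the definition of $L$. Suppose
that $\delta(2)>L$. As $\delta$ is non-increasing on $[1,2]$, the function
$1/(\delta-L)$ is positive there, and by \eqref{eq:ode} its derivative is at
least $1$. So $1/(\delta(2)-L)\ge1$, that is, $\delta(2)\le L+1$.

The bound on $\delta(1/2)$ is needed, and is asserted, only when the integer
\begin{equation}\label{eq:gap}
g=(q-1)\theta+2j-h
\end{equation}
satisfies $0<g<q$; we make this assumption for the rest of the proof. For
$\rho<1$ we have $\delta'=(j-n_P)+(h-j-n_Q)$, a sum of two non-negative
integers, and hence
$$|n-(q\theta-g)|=|n-(\theta+h-2j)|\le\delta'.$$
If $q\nmid n$ then $d+v(n)<d+v(q)\le L$. If $n=qm$ then
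$|m-\theta|\le(\delta'+g)/q<\delta'+1$, so $|m-\theta|\le\delta'$. In both cases
\eqref{eq:different} gives \eqref{eq:ode}. If $\delta(1/2)>L$, then
$1/(\delta-L)$ is positive on $[1/2,1]$ with derivative at most $-1$. So its
value at $1/2$ is at least $1/2$, and $\delta(1/2)\le L+2$.
\end{proof}

\begin{remark}
To be clear about hypotheses: the bounds on $\delta(1)$ and $\delta(2)$ hold for
every break $j<\theta$, and the bound on $\delta(1/2)$ holds when in addition
$0<g<q$. Inequality \eqref{eq:different} is an elementary case of the
constraints on the different of a map of annuli studied in \cite{CTT}.
\end{remark}

\begin{corollary}\label{cor:size}
If $j<\theta$, then $v_\rho(C)\ge-\delta(\rho)$ for $0\le\rho\le1$, and
$|\psi-j|\le N$. In particular $|s_j-j|\le N$ for every break $j<\theta$.
\end{corollary}
\begin{proof}
For $\rho<1$ the expansion of $C$ in powers of $u^{-1}$ converges on
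$v(u)=\rho$. Each row of $C$ has an entry with constant term $1$, so each row
has $v_\rho\le0$. The two values add up to $-\delta(\rho)$, which gives the first
claim (for $\rho=1$, by continuity).

Thus $r_1(1)\ge j-N$ and $r_2(1)\ge-j-N$. The matrix $Y$ is holomorphic on
$v(u)>1$, so the rows of $Y(0)$ satisfy the same bounds. In particular
$\psi\ge j-N$. As $\det Y(0)=1$, the bound on the second row gives
$\psi\le j+N$. If $j\ge1$ and $x=\mu_{j+1}$, then $\psi=s_j$ by
Lemma~\ref{lem:pade}, whence the last claim.
\end{proof}

We also need to know what happens in passing from one break to the next.

\begin{lemma}\label{lem:wall}
Let $j<\theta$ be a break and let $j'$ be the next one. Then $j'-j\le N$. If
moreover $j\ge1$, $j'<\theta$ and $\nu_j=\mu_{j+1}$, then $s_{j'}=s_j$ and
$\nu_{j'}<\mu_{j'+1}$.
\end{lemma}
\begin{proof}
Take $x=\mu_{j+1}=\mu_{j'}$. By Corollary~\ref{cor:size}, the coefficient of
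$u^{-n}$ in $C_{21}$ has valuation at least $n-N$. So the reduction of $C_{21}$
is a polynomial in $u^{-1}$, of degree $m\le N$ say (we take $m=0$ if it is
zero). Choose $B\in\cO[u]$ congruent to $u^mC_{21}$ mod $\m$, and put
$$P=u^mP_1-BP_2,\qquad R=u^mR_1-BR_2.$$
By Lemma~\ref{lem:pade}(1) we have $P\equiv u^{j+m}$ and $R\equiv0$ mod $\m$.
Since $(PZ)_-=\xi R_-$, the class of $P$ lies in $I_{j'}$.
Lemma~\ref{lem:minors}(2) now gives $j+m\ge j'$, so $j'-j\le N$.

It also gives $m\ge1$, so that $B(0)$ is a unit and $v(P(0))=v(P_2(0))$. Under
the further hypotheses this valuation is $s_j$, by Lemma~\ref{lem:pade}(3).
Suppose that $\mu_{j'}<\nu_{j'}$. Choose a rational $x'$ with
$x<x'\le\min(\nu_{j'},x+v_0(R))$, and let $\xi'$, $Y'$, $\psi'$ belong to
$(j',x')$. The column $(P,\xi R/\xi')$ lies in $\cP_{\xi'}$ and has $v_0\ge0$.
Also $v_0(Y'^{-1})\ge0$. So this column is an $\cO[u]$-linear combination of the
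columns of $Y'$, and therefore $\psi'\le v(P(0))=s_j$. But
Lemma~\ref{lem:pade}(3) gives $\psi'=s_{j'-1}+x'-x>s_j$, a contradiction. Hence
$\nu_{j'}=\mu_{j'}<\mu_{j'+1}$. By interlacing $\nu_i=\mu_i$ for $j<i<j'$ as
well, so $s_{j'}=s_j$.
\end{proof}

\section{Computation of the reduction.}

The next lemma lets us discard an error term which is small on a single circle.
It is a variant of the descent algorithm of \cite{BL}. If $\mathbf b$ is a basis
of $\cM$ on the annulus $1/2\le v(u)\le q/2$, written as a row, then $\mathbf b$
and $\phi(\mathbf b)$ are both bases on the circle $v(u)=1/2$. So
$\phi(\mathbf b)=\mathbf bA$ for a matrix $A$ of functions on that circle.

\begin{lemma}\label{lem:descent}
Let $A_0$ be an invertible matrix of holomorphic functions on
$0\le v(u)\le1/2$, with $v_0(A_0)\ge0$ and $v_0(A_0^{-1})\ge0$. Suppose that
$$v_{1/2}(A_0)+v_{1/2}(A_0^{-1})>-(q-1)/2\qquad\text{and}\qquad
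v_{1/2}(AA_0^{-1}-1)>0.$$
Then $\cM\otimes\cR$ has a basis in which the matrix of $\phi$ lies in
$\GL_2(\cR^{\mathrm{int}})$ and is congruent to $A_0$ mod $\m$.
\end{lemma}
\begin{proof}
Put $X=AA_0^{-1}-1$. For a matrix $T$ of functions on the circle, write
$T=T_++T_{\le0}$, where $T_+$ collects the strictly positive powers of $u$. Then
$v_{1/2}(\varphi(T_+))\ge v_{1/2}(T)+(q-1)/2$. By our two hypotheses, the map
$$T\longmapsto X+(1+X)A_0\,\varphi(T_+)A_0^{-1}-T_+T_{\le0}$$
is a contraction of the ball $v_{1/2}(T)\ge v_{1/2}(X)$. Its fixed point
satisfies
$$(1+T_+)^{-1}A\,\varphi(1+T_+)=(1+T_{\le0})A_0.$$
Call the right hand side $A_1$. The matrix $1+T_+$ is invertible on
$v(u)\ge1/2$, so $\mathbf b_1=\mathbf b(1+T_+)$ is again a basis on the annulus,
and $\phi(\mathbf b_1)=\mathbf b_1A_1$ on the circle. The series $T_{\le0}$
converges, with positive valuation, on all of $0\le v(u)\le1/2$. So $A_1$ is
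invertible there, lies in $\GL_2(\cR^{\mathrm{int}})$, and is congruent to $A_0$.

Now $\phi(\mathbf b_1)A_1^{-1}$ is a basis of $\cM$ on $1/(2q)\le v(u)\le1/2$
which agrees with $\mathbf b_1$ on the circle, so it extends $\mathbf b_1$.
Repeating this, we extend $\mathbf b_1$ to $0<v(u)\le1/2$, and the relation
$\phi(\mathbf b_1)=\mathbf b_1A_1$ holds throughout.
\end{proof}

\begin{theorem}\label{thm:local}
Let $1\le j<\theta\le h$, and suppose that $g=(q-1)\theta+2j-h$ satisfies
$$6L+14<g<q-6L-14.$$
Then statements (1) and (2) of Theorem~\ref{thm:main} hold for this $\theta$ and
$j$, with $s=v(\alpha)$.
\end{theorem}
\begin{proof}
In case (1) take $x=\mu_j+s-s_{j-1}$, so that $\mu_j<x<\nu_j$. In case (2) take
any rational $x$ with $\nu_j<x<\mu_{j+1}$. Either way $j$ is a break and
$\mu_j<x<\mu_{j+1}$. Let $Y$ be the Pad\'e matrix of $(j,x)$. In the two cases
respectively, put
$$y=P_2(0),\quad W=\begin{pmatrix}P_1(0)/y&1\\-1&0\end{pmatrix};\qquad\qquad
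y=P_1(0),\quad W=\begin{pmatrix}1&P_2(0)/y\\0&1\end{pmatrix}.$$
By Lemma~\ref{lem:pade} we have $v(y)=\psi=s$, and $W\in\SL_2(\cO)$ reduces to
$\smallmat{0}{1}{-1}{0}$ in case (1) and to the identity in case (2). In
particular $\lambda=\alpha/y$ is a unit, and in case (2) it is the $\lambda$ of
the statement.

By \eqref{eq:Z}, the sections $H^{-1}e_\beta+u^\theta Ze_\alpha$ and
$u^\theta e_\alpha$ form a basis of $\cM$ on $1/q<v(u)<\infty$. By
Lemma~\ref{lem:pade}(2), so does
$$\mathbf b=(H^{-1}e_\beta,\ \xi u^\theta e_\alpha)\,Y.$$
On the circle $v(u)=1/2$, the matrix of $\phi$ in this basis is
$$A=Y^{-1}\diag\bigl(\beta H/\varphi(H),\ \alpha u^{(q-1)\theta}\bigr)\varphi(Y)
=C^{-1}\Lambda\,\varphi(G),$$
where
$$\Lambda=\diag\bigl(\varepsilon\lambda^{-1}u^{-j}H,\ \lambda u^{(q-1)\theta+j}\bigr),
\qquad G=\diag\bigl(y^{-1}H(0)/H,\ y\bigr)\,Y.$$
We apply Lemma~\ref{lem:descent} with $A_0=C^{-1}\Lambda W$. This matrix is
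invertible on $0\le v(u)\le1/2$, and it and its inverse have $v_0\ge0$. Since
$0<g<q$ and $\det C=1$, Proposition~\ref{prop:defect} and
Corollary~\ref{cor:size} give $v_{1/2}(C^{\pm1})\ge-L-2$. Also
$v_{1/2}(\Lambda_{22}/\Lambda_{11})=g/2$. Hence
$$v_{1/2}(A_0)+v_{1/2}(A_0^{-1})\ge-g/2-2L-4>-(q-1)/2.$$

We next bound $G$ on the disc $v(u)\ge2$, where it is holomorphic and $H(0)/H$
has valuation $0$. The values of $v_2$ on its rows are $r_1(2)-\psi$ and
$r_2(2)+\psi$. Evaluating at $0$ shows that $r_1(2)\le\psi$, and, because
$\det Y(0)=1$, that $r_2(2)\le-\psi$. So both values are at most $0$. Their sum
is $-\delta(2)$, and therefore $v_2(G)\ge-L-1$.

The matrix $G(0)$ has determinant $1$ and the same first row as $W$. So
$$GW^{-1}=1+\smallmat{0}{0}{c}{0}+G_+,$$
where $c\in E$, the matrix $G_+$ vanishes at $u=0$, and both $v(c)$ and
$v_2(G_+)$ are at least $-L-1$. It follows that
$v_{1/2}(\varphi(G_+))=v_{q/2}(G_+)\ge q/2-L-3$. Now
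$$AA_0^{-1}-1=C^{-1}\Lambda\Bigl(\smallmat{0}{0}{c}{0}+\varphi(G_+)\Bigr)\Lambda^{-1}C.$$
Conjugation by $\Lambda$ raises the valuation of the first term by $g/2$, and
lowers that of the second by at most $g/2$. Thus
$$v_{1/2}(AA_0^{-1}-1)\ge\tfrac12\min(g-6L-10,\ q-g-6L-14)>0,$$
and the lemma applies.

Modulo $\m$ we have $C\equiv1$ and $H\equiv u^h$, so
$$A_0\equiv\diag\bigl(\varepsilon\lambda^{-1}u^{h-j},\ \lambda u^{(q-1)\theta+j}\bigr)\,W.$$
In case (2) this is diagonal, and the result follows from (ii) and (iii) of
\S\ref{sec:kisin}. In case (1) it is antidiagonal, and the first basis vector
$b$ satisfies $\phi^2(b)=-\varepsilon u^nb$, where
$$n=q\bigl((q-1)\theta+j\bigr)+h-j\equiv h-(q-1)(\theta-j)\pmod{q^2-1}.$$
This gives the stated induced representation. It is irreducible because
$n\equiv-g\not\equiv0$ mod $q+1$.
\end{proof}

\begin{remark}
If $|m-\theta|\ge v(m)^2$ for all $m\ge1$, then $L=d+v(q)$ however large $h$ is.
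The integers $\theta$ for which this fails have upper density $O(e^2/p)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first hypothesis gives $s+2N<(h-2s)/(q-1)\le\theta\le h$. Let $j_1$ be the
least break greater than $s+N$. By Lemma~\ref{lem:wall} we have
$j_1\le s+2N<\theta$, and then $s_{j_1}>s$ by Corollary~\ref{cor:size}. Let
$j\le j_1$ be the least index with $s_j\ge s$. Then $j\ge1$ and $s_{j-1}<s_j$,
so $\mu_j<\nu_j$ and $j$ is a break. If $s<s_j$ we are in case (1). Otherwise
$s=s_j$ and $j<j_1$. Then either $\nu_j<\mu_{j+1}$, and we are in case (2), or
Lemma~\ref{lem:wall} shows that we are in case (2) for the next break. This
proves that a suitable $j$ exists.

Now take any $j$ as in the statement, and choose $x$ as in the proof of
Theorem~\ref{thm:local}. Then $\psi=s$, so $|j-s|\le N$ by
Corollary~\ref{cor:size}. The number $(q-1)\theta+2s-h$ lies in $[0,q-1)$ by the
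choice of $\theta$. By the second hypothesis it is therefore strictly between
$8N+14$ and $q-8N-14$. It differs from $g$ by at most $2N$, and $L\le N$, so
Theorem~\ref{thm:local} applies.
\end{proof}

\begin{corollary}\label{cor:bbe}
Under the hypotheses of Theorem~\ref{thm:main}, if $\Vbar$ is reducible then
$v(\alpha)$ lies in the value group of the field
$\Qp(\pi_1,\dots,\pi_d,z_2/z_1,\dots,z_d/z_1)$. In particular, if $V$ is
$K$-analytic and $\Vbar$ is reducible, then $v(\alpha)$ is an integer.
\end{corollary}
\begin{proof}
Rescale $e_\alpha$ so that $z_1=1$. Then the $c_n$ lie in this field, so the
$s_j$ lie in its value group.
\end{proof}

We finish by evaluating the minors when $d=1$. We identify $\pi$ with $\pi_1$.
For $0\le j\le h$ put
$$M_\theta(j)=\prod_{a=1}^{j}\ \prod_{b=1}^{h-j}\frac{\theta-j+a+b-1}{a+b-1}.$$
If $j\le\theta$, this is MacMahon's count of the plane partitions in a box with
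sides $j$, $h-j$ and $\theta-j$. Let $\cN_\theta$ be the function on $[0,h]$
whose graph is the lower convex hull of the points
$\bigl(j,\ j^2+v(M_\theta(j))\bigr)$.

\begin{corollary}\label{cor:analytic}
If $d=1$, then in Theorems~\ref{thm:main} and~\ref{thm:local} we have
$$s_j=j+\cN_{\theta-1}(j)-\cN_\theta(j),\qquad
\lambda=\frac{\alpha}{(-\pi)^j}\binom{\theta+h-j-1}{j}\bigg/\binom{\theta-1}{j}.$$
\end{corollary}
\begin{proof}
Take $z_1=1$, so that $c_n=\binom{n-\theta}{h-1}\pi^{n-\theta-h+1}$. Taking
successive differences of rows and of columns gives
$$\Delta_j=\pi^{j(j-\theta-h)}\det\left(\binom{-\theta}{h-1-a-b}\right)_{0\le a,b<j}.$$
The number $(-1)^n\binom{-\theta}{n}$ is the complete symmetric polynomial of
degree $n$ in $\theta$ variables, evaluated at $(1,\dots,1)$. By the
Jacobi--Trudi identity, the determinant is, up to a sign independent of
$\theta$, the value at $(1,\dots,1)$ of the Schur polynomial of the rectangle
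with $j$ rows and $h-j$ columns. By the hook-content formula this value is
$M_\theta(j)$; see \cite[I.3]{Mac}. Replacing $\theta$ by $\theta-1$ gives
$\Delta'_j$.

By Lemma~\ref{lem:minors}, $j\mapsto\mu_1+\dots+\mu_j$ is the lower convex hull
of $j\mapsto v(\Delta_j)$, and similarly for the $\nu_i$. This gives the formula
for $s_j$. The product for $M_\theta(j)/M_{\theta-1}(j)$ telescopes in $b$ to the
stated ratio of binomial coefficients, which gives the formula for $\lambda$.
\end{proof}

\begin{remark}
As a check, take $K=\Qp$, $\pi=-p$, $\alpha\beta=p^h$ and $j=1$, and write
$h=t+(p-1)(\theta-1)$ with $1\le t\le p-1$. Case (1) gives
$\omega_2^t\oplus\omega_2^{pt}$ on inertia, as in Theorem~1.6 of \cite{BG1}. If
$p\nmid(\theta-1)(t-1)$, then in case (2) the slope is $1$ and
$\lambda\equiv\frac{a_p}{p}\cdot\frac{t-1}{t-h}$, where $a_p=\alpha+\beta$. This
is the constant found in \cite{BGR}.
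\end{remark}

\end{document}
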